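\documentclass{amsart}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{fct}[thm]{Fact}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\su}{\mathfrak{su}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}

\title[Concentrated commutators and Borel liftings]{Concentrated commutators and the nonsingular Borel lifting problem for Banach--Lie groups}
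\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Glasner--Tsirelson--Weiss asked whether a L\'evy group can have a nontrivial Borel action with a quasi-invariant measure. Avraham-Re'em and Peterzil excluded this for many L\'evy groups, using a criterion that requires small subgroups. We study Banach--Lie groups, which have no small subgroups, and obtain necessary and sufficient conditions. A topologically perfect Banach--Lie group with a bi-invariant metric and a dense increasing union of connected compact subgroups has a nontrivial nonsingular Borel action if and only if it has a nontrivial finite dimensional unitary representation. This settles the question for the Hilbert--Schmidt unitary group of Gromov--Milman, the remaining example on the list of Glasner--Tsirelson--Weiss. For an arbitrary separable unital \(C^*\)-algebra \(A\), we show that the unitary group of \(A\) has a faithful nonsingular Borel action if and only if \(A\) is residually finite dimensional.

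\smallskip

Both results come from an inequality that holds for every nonsingular Borel action of every separable Banach--Lie group: the bracket of two concentrated random vectors in the Lie algebra has almost no effect on the action, however the two vectors are coupled.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In a nonsingular \emph{near action} of a Polish group, each group element gives a transformation of a measure space that is specified only up to a null set. The \emph{Borel lifting problem} is to decide whether representatives can be chosen so that they form a Borel action. Precise definitions are recalled in Section~\ref{sct:general}.

\smallskip

Lifting is always possible for locally compact groups, by Mackey and Ramsay \cite{Mac,Ram}. In the probability preserving case it is also possible for non-Archimedean groups \cite{GW}, and more generally for isometry groups of locally compact separable metric spaces \cite{KS}. But it can fail completely. A L\'evy group, in the sense of Gromov--Milman \cite{GM}, fixes almost every point of any Borel space on which it preserves a probability measure \cite[Thm.~1.1]{GTW}. Glasner--Tsirelson--Weiss followed this theorem with a question:

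\smallskip

\begin{center}
\begin{minipage}{0.9\textwidth}
\emph{Is there a L\'evy group with a Borel action which preserves a measure class and is not trivial?}
\hfill {\footnotesize\cite[Question~1.2]{GTW}}
\end{minipage}
\end{center}

\smallskip

Continuous actions on Polish spaces that preserve a locally finite measure were treated in \cite{AR,HL}. Avraham-Re'em and Peterzil \cite{AP} then gave a negative answer for the class of locally Wasserstein groups. Their examples include three of the four families of L\'evy groups listed in \cite[\S1]{GTW}. The fourth is the Hilbert--Schmidt unitary group, which goes back to Gromov--Milman. It is a Banach--Lie group, and the geometric criterion behind all the examples of \cite{AP} cannot reach any such group (Appendix~\ref{app:limits}).

\smallskip

This paper deals with Banach--Lie groups. For two large classes of them we determine exactly when the fixed-point phenomenon occurs, and in both the answer is expressed by finite dimensional representations. Following \cite{AP}, a \emph{skeleton} is an increasing sequence of compact subgroups with dense union. We say that a subgroup \emph{acts trivially} if it fixes every point of a single conull set. Representations of groups are assumed continuous.

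\begin{mainthm}\label{mthm1}
Let \(G\) be a Banach--Lie group with a compatible bi-invariant metric and a skeleton of connected groups. The following are equivalent:
\begin{enumerate}
\item \(\overline{[G,G]}\) acts trivially in every nonsingular Borel action of \(G\).
\item Every finite dimensional unitary representation of \(G\) has abelian image.
\end{enumerate}
In particular, if such a group is L\'evy and \(\overline{[G,G]}=G\), then all its nonsingular Borel actions are trivial.
\end{mainthm}

The second theorem needs no skeleton and no form of amenability. For a unital \(C^*\)-algebra \(A\), give the unitary group \(U(A)\) the norm topology. Let \(\su(A)\) be the space of skew-adjoint elements killed by all tracial states, and let \(SU(A)\) be the closed subgroup generated by \(\exp\su(A)\). Recall that \(A\) is \emph{residually finite dimensional} if its finite dimensional representations separate points.

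\begin{mainthm}\label{mthm2}
Let \(A\) be a separable unital \(C^*\)-algebra.
\begin{enumerate}
\item For \(\zeta\in\su(A)\), the group \(\exp(\R\zeta)\) acts trivially in every nonsingular Borel action of \(SU(A)\) if and only if every finite dimensional representation of \(A\) kills \(\zeta\).
\item All nonsingular Borel actions of \(SU(A)\) are trivial if and only if \(A\) has no irreducible representation of finite dimension \(\geq2\).
\item \(U(A)\) has a nonsingular Borel action in which only the identity acts trivially if and only if \(A\) is residually finite dimensional. In that case it has a free probability preserving Borel action.
\end{enumerate}
\end{mainthm}

Every \(U(A)\) has a faithful probability preserving \emph{near} action, namely the Gaussian action of a faithful representation. Thus residual finite dimensionality is exactly the condition under which some faithful near action can be lifted. To our knowledge, Theorem~\ref{mthm2} is new already for probability preserving actions.

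\smallskip

Both theorems are derived from an obstruction that applies to all Banach--Lie groups. We call a functional \(\lambda\) on a Banach--Lie algebra \emph{thin} if \(\lambda([\xi,\eta])\) is small on average whenever \(\xi\) and \(\eta\) are bounded random vectors on which odd Lipschitz functions concentrate (Definition~\ref{dfn:thin}).

\begin{mainthm}\label{mthm3}
Let \(G\) be a connected separable Banach--Lie group with Lie algebra \(\fg\). If \(\zeta\in\fg\) is killed by all thin functionals, then \(\exp(\R\zeta)\) acts trivially in every nonsingular Borel action of \(G\).
\end{mainthm}

In Appendix~\ref{app:examples} we deduce that the following groups have only trivial nonsingular Borel actions. Hence none of their nontrivial near actions can be lifted.
\begin{itemize}
\item The Hilbert--Schmidt unitary group, and more generally the unitary group of any separable symmetrically normed ideal other than the trace class;
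\item the trace class special unitary group, and the identity components of the orthogonal groups of all these ideals;
\item the unitary groups of the infinite dimensional UHF algebras and of the Cuntz algebras;
\item the projective unitary group \(U_0(A)/\mathbb{T}\) of any simple, separable, unital, infinite dimensional \(A\) with a unique tracial state, such as \(C^*_r(F_2)\). Here \(U_0(A)\) is the identity component of \(U(A)\).
\end{itemize}
Together with \cite{AP}, this answers the question for every L\'evy group listed in \cite[\S1]{GTW}. We also show that the center of the infinite dimensional Heisenberg group always acts trivially.

\smallskip

Some related results should be mentioned. Moore--Solecki \cite{MS} found a near action of the Banach--Lie group \(C(M,\mathbb{T})\), for \(M\) an uncountable compact metric space, which cannot be lifted. That group does have faithful Borel actions with invariant measures, in agreement with Theorem~\ref{mthm2}. H\"oll--Schneider \cite{HS} proved that probability preserving Borel actions are trivial for several nonamenable groups, including unitary groups of \(\mathrm{II}_1\)-factors with the strong topology. Cacciatori--Shioya--Ursino--Yokota \cite{CSUY} recently showed that the trace class special unitary group is extremely amenable but not L\'evy. Theorem~\ref{mthm1} strengthens the first of these two facts (Corollary~\ref{cor:equiv}). Finally, our results are measurable relatives of Omori's theorem that a Banach--Lie group acting smoothly, effectively and transitively on a compact manifold is finite dimensional \cite{Omo}.

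\smallskip

We do not decide the question of Glasner--Tsirelson--Weiss for all L\'evy groups: our method uses commutators, and it says nothing about abelian groups. Nor do we classify the actions that exist when there are finite dimensional representations.

\subsection{About the proof}

The arguments of \cite{GTW} and \cite{AP} average over large compact subgroups. Such averages distort a quasi-invariant measure severely, and \cite{AP} controls the distortion by a local-to-global inequality. We avoid the distortion by using concentration only near the identity, where group elements barely move the measure in total variation.

\smallskip

Let \(f\) be an observable which is Lipschitz along orbits, let \(\xi,\eta\) be concentrated random vectors, and let \(s\) be small. By concentration, \(e^{s\xi}\) and \(e^{s\eta}\) have essentially no effect on \(f\) outside a set of small measure. The same is then true of their group commutator, because no independence is needed to add up four such errors. On the exceptional set the commutator changes \(f\) by only \(O(s^2)\), so its mean effect is \(o(s^2)\). We prove that the mean effect is also \(s^2\lambda([\xi,\eta])+o(s^2)\) for a linear functional \(\lambda\) attached to \(f\). Hence \(\lambda\) is thin. No regularity of the Radon--Nikodym derivatives is used.

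\smallskip

It remains to write a given vector as an average of brackets of concentrated vectors. In a compact Lie algebra we use the Casimir identity, together with concentration from Ricci curvature as in \cite{GM}. In a \(C^*\)-algebra we pass to the bidual and use two standard embeddings of Euclidean space, given by isometries with orthogonal ranges and by anticommuting symmetries.

\section{Thin functionals}\label{sct:thin}

\subsection{Concentrated random vectors}

Let \(E\) be a separable real Banach space. The {\bf fluctuation} of a bounded random vector \(\xi\) in \(E\) is
\[\sigma(\xi):=\sup\big\{\E|F(\xi)|:F\colon E\to\R\text{ is odd and \(1\)-Lipschitz}\big\}.\]
It makes no difference if \(F\) is defined only on a centered ball containing the values of \(\xi\): extend \(F\) by McShane's formula and take the odd part. For a bounded linear operator \(T\) we have \(\sigma(T\xi)\leq\|T\|\sigma(\xi)\).

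\begin{lem}\label{lem:poincare}
Let \(y\) be uniformly distributed on a closed connected Riemannian manifold whose first nonzero Laplace eigenvalue is at least \(\kappa\). Let \(\Theta\) be an \(L\)-Lipschitz map from this manifold to \(E\), such that \(\xi=\Theta(y)\) has a symmetric law. Then \(\sigma(\xi)\leq L/\sqrt{\kappa}\).
\end{lem}

\begin{proof}
If \(F\) is odd then \(\E F(\xi)=0\). If it is also \(1\)-Lipschitz, the Poincar\'e inequality gives \(\E F(\xi)^2\leq L^2/\kappa\).
\end{proof}

\subsection{The commutator modulus}

Let \(\fg\) be a separable real Banach--Lie algebra.

\begin{defn}\label{dfn:thin}
The {\bf commutator modulus} of \(\lambda\in\fg^*\) is
\[\Omega_\lambda(\epsilon):=\sup\E\big|\lambda([\xi,\eta])\big|,\qquad\epsilon>0.\]
The supremum is over all pairs of random vectors in the unit ball of \(\fg\), with any joint law, such that \(\sigma(\xi),\sigma(\eta)\leq\epsilon\). The functional \(\lambda\) is {\bf thin} if \(\Omega_\lambda(\epsilon)\to0\) as \(\epsilon\to0\).
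\end{defn}

Thinness is unchanged under passing to an equivalent norm. In finite dimension every functional is thin, since testing on coordinates bounds \(\E\|\xi\|\) by a multiple of \(\sigma(\xi)\).

\smallskip

Let \(S,T\colon\R^N\to\fg\) be linear contractions on Euclidean space, \(N\geq2\), and let \(v\) be uniform on the unit sphere. Lemma~\ref{lem:poincare} applies to \(Sv\) and \(Tv\) with \(\kappa=N-1\). Since \(\E v_iv_j=\delta_{ij}/N\), we get
\begin{equation}\label{eq:sphere}
\Big|\frac1N\sum\nolimits_{i=1}^N\lambda\big([Se_i,Te_i]\big)\Big|\leq\Omega_\lambda\big((N-1)^{-1/2}\big).
\end{equation}

\section{Vectors killed by thin functionals}\label{sct:killed}

\subsection{Compact subalgebras of large rank}

For a compact simple Lie algebra, write \(h\) and \(h^\vee\) for its Coxeter number and dual Coxeter number. Only finitely many simple types have \(h^\vee\) below a given bound.

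\begin{prop}\label{prop:compact}
Let \(G\) be a separable Banach--Lie group whose Lie algebra \(\fg\) has an \(\Ad\)-invariant norm. Let \(\fl\subseteq\fg\) be a finite dimensional compact semisimple subalgebra, all of whose simple ideals have \(h^\vee\geq q\). If \(\zeta\in\fl\) satisfies \(e^{2\pi\zeta}=1\), then
\[|\lambda(\zeta)|\leq\big(7\pi\|\zeta\|\big)^2\,\Omega_\lambda\big(4/\sqrt q\big),\qquad\lambda\in\fg^*.\]
\end{prop}

Two further norms on \(\fl\) will be used. One is the Euclidean norm \(|\cdot|\) of the negative Killing form. The other is \(\|\beta\|_\infty\), the operator norm of the skew-symmetric operator \(\ad\beta\) on \((\fl,|\cdot|)\). The proposition rests on the following lemma.

\begin{lem}\label{lem:gamma}
There is a random vector \(\gamma\) in \(\fl\) such that \(\|\gamma\|_\infty\leq7\), the fluctuation of \(\gamma\) in \((\fl,\|\cdot\|_\infty)\) is at most \(28/\sqrt q\), and the covariance of \(\gamma\) in \((\fl,|\cdot|)\) is the identity.
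\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:gamma}]
Let \(\fa\) be a simple ideal of rank \(r\). It has \(rh/2\) positive roots, their heights are less than \(h\), and at most \(r\) of them have any given height \cite{Kos}. So at least \(rh/4\) positive roots have height at least \(h/4\). Let \(H\) be the element of a maximal toral subalgebra on which each root takes the value \(\sqrt{-1}\) times its height. As \(\dim\fa=r(h+1)\leq\frac32rh\),
\[\|H\|_\infty<h,\qquad|H|^2\geq2\cdot\frac{rh}{4}\cdot\frac{h^2}{16}\geq\frac{h^2\dim\fa}{48}.\]
Therefore the positive multiple \(\gamma_\fa\) of \(H\) with \(|\gamma_\fa|^2=\dim\fa\) satisfies \(\|\gamma_\fa\|_\infty\leq\sqrt{48}<7\). The longest element of the Weyl group sends \(\gamma_\fa\) to \(-\gamma_\fa\).

\smallskip

Let \(\gamma_0\) be the sum of the \(\gamma_\fa\). Let \(k\) be Haar distributed in the adjoint group \(L\) of \(\fl\), and put \(\gamma:=k\gamma_0\). Then \(\|\gamma\|_\infty\leq7\), and the law of \(\gamma\) is symmetric. Its covariance is a symmetric operator commuting with \(L\), so it is scalar on each \(\fa\). Its trace on \(\fa\) is \(|\gamma_\fa|^2=\dim\fa\), so it is the identity.

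\smallskip

In the Killing normalization a long root has squared length \(1/h^\vee\). Conjugating into a maximal toral subalgebra, we get \(\|\beta\|_\infty\leq q^{-1/2}|\beta|\) for all \(\beta\in\fl\). Hence
\[\|[\beta,k\gamma_0]\|_\infty\leq2\|\beta\|_\infty\|\gamma_0\|_\infty\leq14q^{-1/2}|\beta|.\]
So \(k\mapsto k\gamma_0\) is \(14q^{-1/2}\)-Lipschitz from \(L\), with the Killing metric, to \((\fl,\|\cdot\|_\infty)\). The Killing metric has Ricci curvature \(1/4\), so its first nonzero eigenvalue is at least \(1/4\) by Lichnerowicz's theorem. Lemma~\ref{lem:poincare} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compact}]
We may assume \(\zeta\neq0\). For \(\beta\in\fl\) put
\[S\beta:=[\zeta,\beta],\qquad P\beta:=\frac1{2\pi}\int_0^{2\pi}\Ad(e^{t\zeta})\beta\,dt,\qquad T\beta:=\beta-P\beta.\]
Since \(e^{2\pi\zeta}=1\), the operator \(P\) is the orthogonal projection of \((\fl,|\cdot|)\) onto \(\ker S\).

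\smallskip

We first bound \(S\) and \(T\) in the norm of \(\fg\). Let \(\phi\in\fg^*\) have norm one. The function \(t\mapsto\phi(\Ad(e^{t\beta})\zeta)\) is a trigonometric sum whose frequencies have modulus at most \(\|\beta\|_\infty\). It is bounded by \(\|\zeta\|\), because the norm is invariant. By Bernstein's inequality \cite[Thm.~11.1.2]{Boas}, its derivative at \(0\) has modulus at most \(\|\beta\|_\infty\|\zeta\|\). Next, \(\Ad(e^{t\zeta})\beta-\beta=\int_0^t\Ad(e^{u\zeta})S\beta\,du\) has norm at most \(t\|S\beta\|\). Thus
\begin{equation}\label{eq:ST}
\|S\beta\|\leq\|\zeta\|\,\|\beta\|_\infty,\qquad\|T\beta\|\leq\pi\|\zeta\|\,\|\beta\|_\infty.
\end{equation}

Take \(\gamma\) from Lemma~\ref{lem:gamma}. Choose an orthonormal basis \((e_i)\) of \((\fl,|\cdot|)\) in which every vector lies in \(\ker S\) or in its orthogonal complement. Then \([Se_i,Pe_i]=0\) for every \(i\). Since \(\gamma\) has identity covariance,
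\[\E\big([S\gamma,T\gamma]\big)=\sum\nolimits_i[Se_i,Te_i]=\sum\nolimits_i[[\zeta,e_i],e_i]=\sum\nolimits_i(\ad e_i)^2\zeta=-\zeta,\]
where the last equality is the Casimir identity. Put \(R:=7\pi\|\zeta\|\). By \eqref{eq:ST}, the random vectors \(S\gamma/R\) and \(T\gamma/R\) lie in the unit ball of \(\fg\) and have fluctuation at most \(4/\sqrt q\). The proposition follows from Definition~\ref{dfn:thin}.
\end{proof}

\subsection{\texorpdfstring{\(C^*\)}{C*}-algebras}

Let \(A\) be a separable unital \(C^*\)-algebra. The space \(\su(A)\) is a closed real subspace of \(A\) containing all brackets of skew-adjoint elements, so it is a Banach--Lie algebra.

\begin{prop}\label{prop:cstar}
If \(\zeta\in\su(A)\) is killed by all finite dimensional representations of \(A\), then it is killed by every thin functional on \(\su(A)\).
\end{prop}

Fix a thin functional \(\lambda\). Extend it to the skew-adjoint part of \(A\) by the Hahn--Banach theorem, then complex-linearly to \(A\), and then to a normal functional on the von Neumann algebra \(M:=A^{**}\). We keep the name \(\lambda\). In this subsection a \emph{trace} is a bounded tracial functional. The facts we use about von Neumann algebras are in \cite[Chs.~III, V]{Tak}.

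\begin{lem}\label{lem:bidual}
Let \(c_1,\dotsc,c_N\in M\), \(N\geq2\), be killed by all normal traces. Suppose that \(\|\sum_iv_ic_i\|\leq|v|\) for all \(v\in\R^N\). Then
\[\Big|\frac1N\sum\nolimits_{i=1}^N\lambda(c_ic_i^*-c_i^*c_i)\Big|\leq2\,\Omega_\lambda\big((N-1)^{-1/2}\big).\]
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:bidual}]
Identify \(\su(A)^{**}\) with the weak\(^*\) closure of \(\su(A)\) in \(M\). A bounded functional on \(A\) that vanishes on \(\su(A)\) is a trace, and its normal extension is a trace on \(M\). By the bipolar theorem, \(\su(A)^{**}\) therefore contains every skew-adjoint element of \(M\) killed by all normal traces.

\smallskip

For every Banach space \(E\), the bidual of \(L(\R^N,E)\) is isometrically \(L(\R^N,E^{**})\) \cite{Dean}. By Goldstine's theorem, every contraction \(\R^N\to\su(A)^{**}\) is thus a pointwise weak\(^*\) limit of contractions \(\R^N\to\su(A)\). Multiplication in \(M\) is separately weak\(^*\) continuous. Passing to the limit first in \(T\) and then in \(S\), we see that \eqref{eq:sphere} holds for contractions into \(\su(A)^{**}\).

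\smallskip

Write \(c(v):=\sum_iv_ic_i\), and apply \eqref{eq:sphere} to
\[Sv:=\tfrac12\big(c(v)-c(v)^*\big),\qquad Tv:=\tfrac{\sqrt{-1}}2\big(c(v)+c(v)^*\big).\]
Since \([Se_i,Te_i]=\frac{\sqrt{-1}}2(c_ic_i^*-c_i^*c_i)\), the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cstar}]
Write \(1=z_{\mathrm I}+z_{\mathrm{II}}+z_\infty\), where the central projections correspond to the finite type \(\mathrm I\) part, the type \(\mathrm{II}_1\) part and the properly infinite part of \(M\). We show that \(\lambda\) kills each of the three components of \(\zeta\).

\smallskip

\emph{The properly infinite part.} Let \(x\in z_\infty M\) be a contraction, and let \(s_1,\dotsc,s_N\) be isometries of \(z_\infty M\) with orthogonal ranges. Traces vanish on \(z_\infty M\), so Lemma~\ref{lem:bidual} applies to \(c_i:=s_ix\). We have \(c_i^*c_i=x^*x\) and \(\|\frac1N\sum_ic_ic_i^*\|\leq1/N\). Letting \(N\to\infty\) gives \(\lambda(x^*x)=0\). Hence \(\lambda\) vanishes on \(z_\infty M\).

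\smallskip

\emph{The type \(\mathrm{II}_1\) part.} Let \(p\neq0\) be a projection and \(u\) a unitary of \(z_{\mathrm{II}}M\). The algebra \(pMp\) is of type \(\mathrm{II}_1\), so it contains a unital copy of \(M_{2^N}(\mathbb{C})\). It therefore contains pairwise anticommuting self-adjoint elements \(w_1,\dotsc,w_N\) with \(w_i^2=p\). These satisfy \(\|\sum_iv_iw_i\|=|v|\). Let \(\mathsf T\) be the center-valued trace of \(z_{\mathrm{II}}M\), and put
\[c_i:=\tfrac12\big(uw_i-\mathsf T(uw_i)\big).\]
Lemma~\ref{lem:bidual} applies, and \(c_ic_i^*-c_i^*c_i=\frac14(upu^*-p)\) because \(\mathsf T(uw_i)\) is central. Letting \(N\to\infty\) gives \(\lambda(upu^*)=\lambda(p)\). Projections span a norm dense subspace, so \(\lambda\) is tracial on \(z_{\mathrm{II}}M\). Thus \(a\mapsto\lambda(z_{\mathrm{II}}a)\) is a trace on \(A\). By the Jordan decomposition it is a linear combination of tracial states, and so it kills \(\zeta\).

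\smallskip

\emph{The finite type \(\mathrm I\) part.} The algebra \(z_{\mathrm I}M\) is a product of algebras of the form \(C(Y)\otimes M_n(\mathbb{C})\), so its finite dimensional representations separate points. Composing any of them with \(a\mapsto z_{\mathrm I}a\) gives a finite dimensional representation of \(A\). Hence \(z_{\mathrm I}\zeta=0\).
\end{proof}

\section{Nonsingular actions of Banach--Lie groups: generalities}\label{sct:general}

\subsection{Borel actions and liftings}

Let \(G\) be a Polish group. A {\bf nonsingular Borel action} \(G\curvearrowright(X,\mu)\) is a jointly Borel action on a standard Borel space, together with a nonzero \(\sigma\)-finite Borel measure such that \(g_*\mu\sim\mu\) for all \(g\in G\). A {\bf nonsingular near action} is a continuous homomorphism from \(G\) to the Polish group of nonsingular automorphisms of \((X,\mu)\) modulo null sets. It can be {\bf lifted} if it is induced by a nonsingular Borel action.

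\smallskip

Every Borel \(G\)-space embeds equivariantly into a compact metric space on which \(G\) acts continuously \cite[Thm.~2.6.6]{BK}. We may therefore always assume that \(X\) is compact metric, that the action is continuous, and that \(\mu\) is a probability measure. An element that fixes \(\mu\)-almost every point then fixes the invariant closed set \(\supp\mu\) pointwise. Such elements form a closed normal subgroup, the {\bf kernel} of the action, and the kernel acts trivially.

\smallskip

We write \(\|\cdot\|_{\mathrm{TV}}\) for the total variation norm, normalized so that probability measures have norm \(1\).

\begin{fct}\label{fct:TV}
For every probability measure \(\nu\ll\mu\), we have \(\|g_*\nu-\nu\|_{\mathrm{TV}}\to0\) as \(g\to1\).
\end{fct}

Indeed, the Koopman representation \(\kappa_gw=(dg_*\mu/d\mu)^{1/2}\,w\circ g^{-1}\) on \(L^2(\mu)\) is strongly continuous (see \cite[\S5.3]{AP}). For \(w=(d\nu/d\mu)^{1/2}\), the Cauchy--Schwarz inequality gives \(\|g_*\nu-\nu\|_{\mathrm{TV}}\leq2\|\kappa_gw-w\|_2\).

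\subsection{Banach--Lie groups}

Let \(G\) be a connected separable Banach--Lie group; it is a Polish group. We use the following standard facts, for which see \cite{Neeb} and \cite[\S12]{Up}.

\smallskip

The norm of \(\fg\) defines a right-invariant Finsler distance \(d\), which induces the topology of \(G\). Put \(|g|:=d(g,1)\). Then
\[|gk|\leq|g|+|k|,\qquad|g^{-1}|=|g|,\qquad|e^\xi|\leq\|\xi\|.\]
In the exponential chart, \(d\) is bi-Lipschitz equivalent to the norm distance near \(0\). By the Baker--Campbell--Hausdorff formula there is therefore a constant \(C\geq1\) such that \(\|[\xi,\eta]\|\leq C\|\xi\|\|\eta\|\), and such that whenever \(\|\xi\|,\|\eta\|\leq r\leq1/C\),
\begin{align}
d(e^\xi,e^\eta)&\leq C\|\xi-\eta\|,\label{eq:L1}\\
d(e^\xi e^\eta,e^{\xi+\eta})&\leq Cr^2,\label{eq:L2}\\
d(e^\xi e^\eta e^{-\xi}e^{-\eta},e^{[\xi,\eta]})&\leq Cr^3.\label{eq:L3}
\end{align}

The map \(\Ad\) is continuous for the operator norm. Some identity neighborhood of \(G\) contains no nontrivial subgroup. In particular, compact subgroups of \(G\) are finite dimensional Lie groups, and their Lie algebras are subalgebras of \(\fg\). Finally, for every closed subalgebra \(\fs\subseteq\fg\) there is a connected Banach--Lie group with Lie algebra \(\fs\), which maps continuously onto the subgroup generated by \(\exp\fs\), compatibly with the exponential maps.

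\subsection{Lipschitz observables}

Let \(G\) act continuously on a compact metric space \(X\). An {\bf observable} is a bounded Borel function \(f\colon X\to\R\) such that \(|f(gx)-f(x)|\leq|g|\) for all \(g\) and \(x\). By right-invariance of \(d\), an observable satisfies \(|f(gx)-f(g'x)|\leq d(g,g')\).

\begin{lem}\label{lem:obs}
Every \(\varphi\in C(X)\) is a uniform limit of scalar multiples of observables.
\end{lem}

\begin{proof}
We use the classical inf-convolution \(\varphi_L(x):=\inf_{g\in G}\big(\varphi(gx)+L|g|\big)\), for \(L>0\). It is bounded and upper semicontinuous, and the triangle inequality shows that \(\varphi_L/L\) is an observable. Only elements with \(|g|\leq2\|\varphi\|_\infty/L\) matter in the infimum. Hence
\[0\leq\varphi-\varphi_L\leq\sup\big\{\|\varphi\circ g-\varphi\|_\infty:|g|\leq2\|\varphi\|_\infty/L\big\}.\]
The right-hand side tends to \(0\) as \(L\to\infty\), because the action is continuous and \(X\) is compact.
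\end{proof}

\section{A commutator inequality}\label{sct:ineq}

Fix a connected separable Banach--Lie group \(G\) and a nonsingular action \(G\curvearrowright(X,\mu)\), which we take to be continuous on a compact metric space. Fix also an observable \(f\) and a probability measure \(\nu\ll\mu\). Define
\[\Psi(g):=\int_X\big(f(gx)-f(x)\big)\,d\nu(x),\qquad\omega(r):=\sup_{|g|\leq r}\|g_*\nu-\nu\|_{\mathrm{TV}}.\]
The function \(\Psi\) is \(1\)-Lipschitz for \(d\). The function \(\omega\) is nondecreasing, and \(\omega(r)\to0\) as \(r\to0\) by Fact~\ref{fct:TV}.

\subsection{Linearization}

Although \(f\) is only Lipschitz, quasi-invariance makes \(\Psi\) differentiable.

\begin{lem}\label{lem:linear}
There is a functional \(\lambda=\lambda_{f,\nu}\in\fg^*\) such that
\[\big|\Psi(e^\xi)-\lambda(\xi)\big|\leq\|\xi\|\,\omega(\|\xi\|),\qquad\xi\in\fg.\]
\end{lem}

\begin{proof}
The difference \(\Psi(gk)-\Psi(k)\) is the integral of \(f\circ g-f\) against \(k_*\nu\). Therefore
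\begin{equation}\label{eq:additive}
\big|\Psi(gk)-\Psi(g)-\Psi(k)\big|\leq|g|\,\omega(|k|).
\end{equation}
Fix \(\xi\) and \(0<t\leq s\), and put \(m:=\lfloor s/t\rfloor\). Summing \eqref{eq:additive} over \(g=e^{t\xi}\) and \(k=e^{jt\xi}\), \(0\leq j<m\), gives
\[\big|\Psi(e^{mt\xi})-m\Psi(e^{t\xi})\big|\leq s\|\xi\|\,\omega(s\|\xi\|).\]
Also \(|\Psi(e^{s\xi})-\Psi(e^{mt\xi})|\leq t\|\xi\|\) and \(|\Psi(e^{t\xi})|\leq t\|\xi\|\). Hence
\begin{equation}\label{eq:quotients}
\Big|\frac{\Psi(e^{s\xi})}s-\frac{\Psi(e^{t\xi})}t\Big|\leq\|\xi\|\,\omega(s\|\xi\|)+\frac{2t}s\|\xi\|.
\end{equation}
Letting \(t\to0\) and then \(s\to0\), we see that \(\lambda(\xi):=\lim_{t\downarrow0}\Psi(e^{t\xi})/t\) exists. The case \(s=1\) of \eqref{eq:quotients} gives the stated estimate.

\smallskip

The function \(\lambda\) is positively homogeneous, and \(|\lambda(\xi)|\leq\|\xi\|\). By \eqref{eq:L2} and \eqref{eq:additive},
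\[\Psi(e^{t(\xi+\eta)})=\Psi(e^{t\xi}e^{t\eta})+O(t^2)=\Psi(e^{t\xi})+\Psi(e^{t\eta})+o(t).\]
So \(\lambda\) is additive, and hence linear.
\end{proof}

\subsection{The inequality}

\begin{prop}\label{prop:ineq}
The functional \(\lambda=\lambda_{f,\nu}\) satisfies
\begin{equation}\label{eq:main}
\Omega_\lambda(\epsilon)\leq C\Big(s+17\,\omega(3s)+\frac{4\epsilon}s\Big),\qquad\epsilon>0,\quad0<s\leq1/C.
\end{equation}
In particular, \(\lambda\) is thin.
\end{prop}

\begin{proof}
Let \(\xi,\eta\) be random vectors in the unit ball of \(\fg\) with \(\sigma(\xi),\sigma(\eta)\leq\epsilon\). Put
\[a:=e^{s\xi},\qquad b:=e^{s\eta},\qquad c:=aba^{-1}b^{-1}.\]
For \(p\in\{a,b\}\), let \(\Delta_p(y):=|f(py)-f(y)|\). Define the random measures
\[\nu_a:=(e^{-s\xi/2})_*\nu,\qquad\nu_b:=(e^{-s\eta/2})_*\nu.\]

\emph{Step 1: concentration.} For fixed \(x\in X\), the function \(\beta\mapsto f(e^{s\beta/2}x)-f(e^{-s\beta/2}x)\) is odd. By \eqref{eq:L1} it is \(Cs\)-Lipschitz on the unit ball of \(\fg\). By Fubini's theorem,
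\begin{equation}\label{eq:step1}
\E\int_X\Delta_a\,d\nu_a=\int_X\E\big|f(e^{s\xi/2}x)-f(e^{-s\xi/2}x)\big|\,d\nu(x)\leq Cs\epsilon.
\end{equation}
The same bound holds for \(b\).

\smallskip

\emph{Step 2: the commutator has a small mean effect.} Follow \(f\) along the points
\[x,\qquad b^{-1}x,\qquad a^{-1}b^{-1}x,\qquad ba^{-1}b^{-1}x,\qquad cx.\]
This gives
\[|f(cx)-f(x)|\leq\Delta_b(b^{-1}x)+\Delta_a(a^{-1}b^{-1}x)+\Delta_b(a^{-1}b^{-1}x)+\Delta_a(ba^{-1}b^{-1}x).\]
By \eqref{eq:L3} we also have \(|f(cx)-f(x)|\leq|c|\leq\rho:=2Cs^2\). So the last display remains true when each of its four terms is truncated at \(\rho\).

\smallskip

Each term has the form \(\Delta_p(kx)\) with \(|k|\leq3s\). Both \(k_*\nu\) and \(\nu_p\) are within \(\omega(3s)\) of \(\nu\) in total variation. Thus, for every realization of \((\xi,\eta)\),
\[\int_X\min\{\rho,\Delta_p(kx)\}\,d\nu(x)\leq\int_X\Delta_p\,d\nu_p+2\rho\,\omega(3s).\]
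The right-hand side no longer involves \(k\), which is why the coupling of \(\xi\) and \(\eta\) is irrelevant. Summing the four terms and using \eqref{eq:step1},
\begin{equation}\label{eq:step2}
\E|\Psi(c)|\leq4Cs\epsilon+16Cs^2\omega(3s).
\end{equation}

\emph{Step 3: linearization.} We have \(\|s^2[\xi,\eta]\|\leq Cs^2\leq s\). By \eqref{eq:L3} and Lemma~\ref{lem:linear},
\[\big|\Psi(c)-s^2\lambda([\xi,\eta])\big|\leq Cs^3+Cs^2\omega(s).\]
Combining this with \eqref{eq:step2} and dividing by \(s^2\) proves \eqref{eq:main}. Taking \(s=\sqrt\epsilon\) shows that \(\lambda\) is thin.
\end{proof}

\section{Proofs of the main theorems}\label{sct:proofs}

\subsection{General Banach--Lie groups}

\begin{proof}[Proof of Theorem~\ref{mthm3}]
We work in the setting of Section~\ref{sct:ineq}. By Proposition~\ref{prop:ineq}, \(\lambda_{f,\nu}(\zeta)=0\) for every observable \(f\) and every probability measure \(\nu\ll\mu\).

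\smallskip

Fix such \(f\) and \(\nu\). By quasi-invariance, \(\nu_t:=(e^{t\zeta})_*\nu\) is absolutely continuous with respect to \(\mu\) for every \(t\). The function \(t\mapsto\int f\,d\nu_t\) is Lipschitz, and by Lemma~\ref{lem:linear} its derivative at \(t\) is \(\lambda_{f,\nu_t}(\zeta)=0\). So it is constant. Since \(\nu\) is arbitrary, for each \(t\) we get \(f\circ e^{t\zeta}=f\) almost everywhere.

\smallskip

By Lemma~\ref{lem:obs}, the same holds for every continuous function. Countably many continuous functions separate the points of \(X\), so \(e^{t\zeta}\) belongs to the kernel of the action.
\end{proof}

\subsection{Groups with a skeleton}

We now prove Theorem~\ref{mthm1}. A representation \(\rho\colon G\to U(n)\) defines an action by translations on \(U(n)\), which preserves Haar measure and has kernel \(\ker\rho\). This shows that (1) implies (2).

\smallskip

Assume (2), and let \(K_1\leq K_2\leq\dotsb\) be a skeleton of connected groups. In particular, \(G\) is connected and separable.

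\begin{claim}\label{clm:norm}
The Lie algebra \(\fg\) has an equivalent \(\Ad\)-invariant norm.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:norm}]
Let \(B_r\) denote the open \(r\)-ball of \(\fg\), and choose \(r\) so that \(\exp\) is a chart on \(B_{2r}\). Using the bi-invariant metric, choose a conjugation invariant identity neighborhood \(V\subseteq\exp B_r\). Choose \(\delta>0\) with \(\exp B_\delta\subseteq V\). For \(\xi\in B_\delta\) and \(g\in G\), the segment from \(0\) to \(\Ad(g)\xi\) exponentiates into \(\exp B_r\). By injectivity it cannot meet the sphere of radius \(r\). Hence \(\|\Ad(g)\|\leq r/\delta\), and \(\sup_g\|\Ad(g)\xi\|\) is the required norm.
\end{proof}

We use this norm from now on. The commutator subgroup \([K_n,K_n]\) is a compact connected semisimple Lie group; let \(\fs_n\subseteq\fg\) be its Lie algebra. Fix \(m\), and fix a nonzero \(\zeta\in\fs_m\) with \(e^{2\pi\zeta}=1\).

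\begin{claim}\label{clm:large}
For every \(q\) there is \(n\geq m\) such that \(\zeta\) lies in the sum of those simple ideals of \(\fs_n\) which have \(h^\vee\geq q\).
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:large}]
Suppose not. Then for every \(n\geq m\) there is a simple ideal \(\fa_n\) of \(\fs_n\), with \(h^\vee<q\), in which \(\zeta\) has a nonzero component. Passing to a subsequence, we may assume that all the \(\fa_n\) have the same dimension \(D\). Since \(K_n\) is connected, its adjoint action preserves \(\fa_n\). In a basis orthonormal for the negative Killing form, this action is a representation \(\rho_n\colon K_n\to O(D)\).

\smallskip

The operator \(\rho_n(k)-1\) is normal, so its norm equals its spectral radius. It is also a restriction of \(\Ad(k)-1\). Therefore
\[\|\rho_n(k)-1\|\leq\|\Ad(k)-1\|,\qquad k\in K_n.\]
The pointwise limit \(\rho\) of the \(\rho_n\) along a nonprincipal ultrafilter is a homomorphism on \(\bigcup_nK_n\) with the same bound. So it is continuous, and it extends to a representation \(\rho\colon G\to O(D)\).

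\smallskip

The eigenvalues of \(\ad\zeta\) on \(\fa_n\) are integer multiples of \(\sqrt{-1}\). They are not all zero, and their moduli are at most \(W:=\|\ad\zeta\|\). For \(t:=\pi/W\) we thus have \(\|\rho_n(e^{t\zeta})-1\|\geq2\sin(t/2)>0\) for all \(n\). Hence \(\rho(e^{t\zeta})\neq1\). As \(e^{t\zeta}\in[K_m,K_m]\), the image of \(\rho\) is not abelian. This contradicts (2).
\end{proof}

By Claim~\ref{clm:large} and Proposition~\ref{prop:compact}, every thin \(\lambda\) satisfies
\[|\lambda(\zeta)|\leq\big(7\pi\|\zeta\|\big)^2\,\Omega_\lambda\big(4/\sqrt q\big)\quad\text{for all }q.\]
So \(\lambda(\zeta)=0\). The vectors \(\zeta\in\fs_m\) with \(e^{2\pi\zeta}=1\) span \(\fs_m\), since they span the Lie algebra of each maximal torus. Hence thin functionals vanish on every \(\fs_m\). By Theorem~\ref{mthm3}, the kernel of any nonsingular Borel action contains every \([K_m,K_m]\). The union of these groups is dense in \(\overline{[G,G]}\) and the kernel is closed, which proves (1).

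\smallskip

Finally, a L\'evy group is extremely amenable \cite{GM}, so it has no nontrivial finite dimensional unitary representation. This completes the proof of Theorem~\ref{mthm1}. \qed

\begin{cor}\label{cor:equiv}
Let \(G\) be as in Theorem~\ref{mthm1}, with \(\overline{[G,G]}=G\). The following are equivalent:
\begin{enumerate}
\item Every nonsingular Borel action of \(G\) is trivial.
\item Every probability preserving Borel action of \(G\) is trivial.
\item \(G\) is extremely amenable.
\item \(G\) has no nontrivial finite dimensional unitary representation.
\end{enumerate}
\end{cor}

\begin{proof}
The implications (1)\(\Rightarrow\)(2) and (3)\(\Rightarrow\)(4) are immediate, and (4)\(\Rightarrow\)(1) is Theorem~\ref{mthm1}. A group with a skeleton is amenable, and an amenable Polish group satisfying (2) is extremely amenable \cite[Thm.~3.1, Cor.~3.4]{Pes}.
\end{proof}

\subsection{Unitary groups of \texorpdfstring{\(C^*\)}{C*}-algebras}

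\begin{proof}[Proof of Theorem~\ref{mthm2}]
(1) Suppose that every finite dimensional representation kills \(\zeta\). Let \(G\) be the connected Banach--Lie group with Lie algebra \(\su(A)\) that maps onto the subgroup generated by \(\exp\su(A)\). It is separable, and every nonsingular Borel action of \(SU(A)\) pulls back to one of \(G\). By Proposition~\ref{prop:cstar} and Theorem~\ref{mthm3}, \(\exp(\R\zeta)\) acts trivially. Conversely, if an \(n\)-dimensional representation does not kill \(\zeta\), then \(\exp(\R\zeta)\) acts nontrivially in the corresponding translation action on \(U(n)\).

\smallskip

(2) Characters are tracial states. So if all finite dimensional irreducible representations are characters, then (1) applies to every \(\zeta\in\su(A)\), and the kernel of any action is all of \(SU(A)\). Conversely, an irreducible representation of dimension \(n\geq2\) maps \(A\) onto \(M_n(\mathbb{C})\). It therefore does not kill all brackets of skew-adjoint elements, and (1) gives a nontrivial action.

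\smallskip

(3) Let \(I\) be the intersection of the kernels of the finite dimensional representations. Suppose that \(U(A)\) has an action with trivial kernel. Restricting it to \(SU(A)\) and using (1), we get \(I\cap\su(A)=0\). So the skew-adjoint elements of \(I\) commute, and \(I\) is commutative. A character of the ideal \(I\) would extend to a character of \(A\), contradicting the definition of \(I\). Hence \(I=0\).

\smallskip

Conversely, suppose \(I=0\). By separability, countably many finite dimensional representations separate the points of \(A\). They define an injective continuous homomorphism from \(U(A)\) into a compact metrizable group \(\prod_jU(n_j)\). The translation action on this group is free and preserves Haar measure.
\end{proof}

\appendix

\section{Examples}\label{app:examples}

Call a Polish group {\bf rigid} if all its nonsingular Borel actions are trivial. Kernels are closed, so a group is rigid whenever it is topologically generated by continuous images of rigid groups.

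\subsection{Hilbert--Schmidt and other operator ideals}

Let \(\fS\) be a symmetrically normed ideal of operators on \(\ell^2\) in which the finite rank operators are dense. Examples are the Schatten classes \(\fS_p\), \(1\leq p<\infty\), and the compact operators. The group \(U_\fS:=U(\ell^2)\cap(1+\fS)\) is a connected Banach--Lie group, and the metric \(\|u-v\|_\fS\) is bi-invariant.

\smallskip

Let \(P_n\) be the projection onto the first \(n\) coordinates. Since \(P_n\xi P_n\to\xi\) in \(\fS\), the groups \(U(n)\) form a skeleton. A \(D\)-dimensional representation is trivial on \(SU(n)\) for all \(n>D\), so its image is abelian. By Theorem~\ref{mthm1}, the closure of \(\bigcup_nSU(n)\) acts trivially in every nonsingular Borel action of \(U_\fS\).

\smallskip

Suppose \(\fS\neq\fS_1\). Then \(\inf_n\|P_n\|_\fS/n=0\). Indeed, for positive \(x=P_nxP_n\), averaging over \(U(n)\) gives \(\Tr(x)\|P_n\|_\fS/n\leq\|x\|_\fS\), so otherwise the norm of \(\fS\) would be equivalent to the trace norm. By subadditivity, \(\|P_n\|_\fS/n\to0\). Every \(\xi\in\mathfrak{u}(m)\) is therefore the limit of \(\xi-\frac{\Tr\xi}nP_n\in\su(n)\). So \(\bigcup_nSU(n)\) is dense, and \(U_\fS\) is rigid. The Hilbert--Schmidt unitary group is the case \(\fS=\fS_2\).

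\smallskip

For \(\fS=\fS_1\), the closure of \(\bigcup_nSU(n)\) is the kernel of the Fredholm determinant. So every nonsingular Borel action of \(U_{\fS_1}\) factors through the determinant. The kernel is itself a Banach--Lie group with skeleton \(SU(n)\), and it is rigid by Theorem~\ref{mthm1}.

\smallskip

In the real case, the identity component of the orthogonal group of \(\fS\) has the skeleton \(SO(n)\). It is rigid for every \(\fS\).

\smallskip

These groups map densely into \(U(\ell^2)\) and \(O(\ell^2_\R)\) with the strong operator topology. We thus recover the rigidity of the latter two groups, which was first proved in \cite{AP}.

\subsection{Simple \texorpdfstring{\(C^*\)}{C*}-algebras and group \texorpdfstring{\(C^*\)}{C*}-algebras}

Let \(A\) be simple, separable, unital and infinite dimensional. It has no finite dimensional representations, so \(SU(A)\) is rigid by Theorem~\ref{mthm2}.
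\begin{itemize}
\item If \(A\) has no tracial state, then \(SU(A)=U_0(A)\). This covers the Cuntz algebras, whose unitary groups are connected.
\item If \(A\) has a unique tracial state, then \(U_0(A)=\mathbb{T}\cdot SU(A)\). So \(U_0(A)/\mathbb{T}\) is rigid.
\item If \(A\) is a UHF algebra, then \(SU(A)\) contains roots of unity of unbounded order, and hence contains \(\mathbb{T}\). So \(U(A)=SU(A)\) is rigid.
\end{itemize}

The algebra \(C^*(F_2)\) is residually finite dimensional \cite{Choi}, so its unitary group has a free probability preserving Borel action. In contrast, \(C^*(SL_3(\mathbb{Z}))\) has no faithful tracial state \cite{Bek}, so it is not residually finite dimensional. No faithful nonsingular near action of its unitary group can be lifted.

\subsection{The Heisenberg group}

Let \(H\) be an infinite dimensional separable real Hilbert space. The Heisenberg group is \(H\times H\times\R\) with the product
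\[(x,y,t)(x',y',t')=\big(x+x',\,y+y',\,t+t'+\langle y,x'\rangle\big).\]
Identify \(\R^N\) with a subspace of \(H\), and put \(Sv:=(0,v,0)\) and \(Tv:=(v,0,0)\). Then \([Se_i,Te_i]=(0,0,1)\) for every \(i\). By \eqref{eq:sphere}, every thin functional kills \((0,0,1)\). By Theorem~\ref{mthm3}, the center acts trivially in every nonsingular Borel action.

\section{Small subgroups and invariant metrics}\label{app:limits}

We first explain why the groups treated here lie outside the reach of \cite[Thm.~2]{AP}. That theorem concerns Polish groups with a skeleton \((K_n)\) and chains of compact subgroups \(\{1\}=H_{n,0}\leq\dotsb\leq H_{n,M_n}=K_n\). Among its hypotheses is that every coset in \(H_{n,i}/H_{n,i-1}\) has a representative within distance \(\varrho_n\) of the identity, where \(\varrho_n\to0\).

\begin{prop}
Every continuous homomorphism \(\iota\) from such a group to a Banach--Lie group is trivial.
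\end{prop}

\begin{proof}
Let \(V\) be an identity neighborhood of the target that contains no nontrivial subgroup. For large \(n\), the closed ball of radius \(\varrho_n\) is mapped into \(V\). If \(\iota\) is trivial on \(H_{n,i-1}\), then \(\iota(H_{n,i})\) is a subgroup contained in \(V\), so it is trivial too. By induction \(\iota\) is trivial on \(K_n\), and by density it is trivial everywhere.
\end{proof}

The last example shows that the bi-invariant metric cannot be dropped from Theorem~\ref{mthm1}.

\begin{exm}
Let \(B\) be the Banach algebra of real matrices \((a_{ij})_{i,j\geq1}\) with \(\|a\|:=\sum_{i,j}2^{i+j}|a_{ij}|<\infty\). Let \(G\) be the identity component of the group of orthogonal matrices in \(1+B\). It is a Banach--Lie group with skeleton \(SO(n)\). So it is topologically perfect and has no nontrivial finite dimensional unitary representation.

\smallskip

Let \(E\) be the Hilbert space of real sequences with \(\|x\|_E^2:=\sum_i4^{-i}x_i^2<\infty\). Since \(\|ax\|_E\leq\|a\|\|x\|_E\), the group \(G\) acts continuously on \(E\). The product of standard Gaussian measures is carried by \(E\). It is invariant under every \(SO(n)\), and hence under \(G\). This action is not trivial.
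\end{exm}

\end{document}
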